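\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4}
\def\Tr{\operatorname{Tr}}
\def\JJ{\mathcal{J}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Osserman deformations of rank one symmetric spaces]
{Osserman deformations of indefinite rank one symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine which rank one symmetric spaces of indefinite signature are local
limits of non-symmetric Osserman metrics, with no hypothesis on the Jordan normal
form. They are the real space forms of signature $(p,q)$ with $p,q\ge2$, the
complex space forms of $SU(r,s)$ with $r,s\ge3$, and the para-complex and
para-quaternionic space forms. All the others, including the split Cayley plane,
are rigid. An indefinite Osserman manifold with the scalar invariants of a Cayley
plane is locally symmetric.
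\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a pseudo-Riemannian manifold of dimension $n=p+q$ with $p$
timelike and $q$ spacelike directions, and let $\JJ(x):y\mapsto R(y,x)x$ be the
Jacobi operator. One calls $(M,g)$ \emph{Osserman} if the eigenvalues of
$\JJ(x)/g(x,x)$ are the same for all non-null $x\in TM$; the same then holds for
complex $x$. Osserman \cite{O} asked whether such a Riemannian manifold must be
flat or locally rank one symmetric. Chi \cite{Chi} and Nikolayevsky \cite{N1,N2}
proved this for $n\ne16$, and Lorentzian Osserman manifolds have constant
curvature \cite{BBG,GKVa}.

In higher signature $\JJ(x)$ may have Jordan blocks. The classification theorems
of \cite{BBR} in signature $(2,2)$ and of \cite{BCGHV} for two eigenvalues yield
rank one symmetric spaces when $\JJ(x)$ is assumed diagonalizable. Without that
assumption there are counterexamples, most of them nilpotent \cite{GKV}.
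Non-nilpotent ones were found in dimension four \cite{De,DGV} and six \cite{RiEx}.
Calvi\~no-Louzao, Garc\'{\i}a-R\'{\i}o, Gilkey and V\'azquez-Lorenzo \cite{CGGV}
then produced them in signature $(m,m)$ for every $m\ge3$ by deforming
para-complex projective space without changing its eigenvalues.

This raises the question of \emph{which rank one symmetric spaces can be deformed
through non-symmetric Osserman metrics}. We answer it in every dimension and every
indefinite signature.

\subsection{The models}
A \emph{model} is an indefinite symmetric space which, up to scale, has the same
complexification as a compact rank one symmetric space. Locally the models are the
non-flat real space forms, the space forms of dimension at least $2$ over
$\mathbb C$, $\mathbb H$ and their split (``para'') forms, and two Cayley planes
of signature $(8,8)$, one over the octonions and one over the split octonions. The
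complex models are the indefinite open orbits of $SU(r,s)$ on
$\mathbb{CP}^{r+s-1}$.

We multiply the metric $g_0$ of a model by a constant, possibly negative, so that
for $g_0(x,x)=1$ we have $x^\perp=E'(x)\oplus E''(x)$ with
$$\JJ(x)=-4\text{ on }E'(x),\qquad\JJ(x)=-1\text{ on }E''(x),\qquad
\nu:=\dim E'(x)\in\{0,1,3,7\}.$$
The subspaces $\mathbb Rx\oplus E'(x)$ are called \emph{lines}. They are tangent
to totally geodesic submanifolds of constant curvature.

\subsection{Rigid and flexible models}
A model is \emph{rigid} if, on any closed coordinate ball, every Osserman metric
sufficiently $C^\infty$-close to $g_0$ is locally homothetic to $g_0$. It is
\emph{flexible} if, on some ball, $g_0$ belongs to a smooth family $g_\varepsilon$
of real analytic Osserman metrics with the same eigenvalues such that
$g_\varepsilon$ is not locally isometric to a model for $\varepsilon\ne0$.

\begin{theorem}\label{thm-1}
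The following models are flexible:
\begin{enumerate}
\item the real space forms with $p,q\ge2$;
\item the complex space forms of $SU(r,s)$ with $r,s\ge3$;
\item the para-complex space forms;
\item the para-quaternionic space forms.
\end{enumerate}
All other models are rigid, namely:
\begin{enumerate}\setcounter{enumi}{4}
\item the real space forms with $\min(p,q)=1$;
\item the complex space forms of $SU(r,s)$ with $\min(r,s)\le2$;
\item the quaternionic space forms;
\item both Cayley planes.
\end{enumerate}
\end{theorem}

Assertion (3) follows from \cite{CGGV}, Assertion (5) is \cite{BBG,GKVa}, and
four-dimensional metrics with the eigenvalues of Assertion (1) occur in \cite{De}.
The main content lies in the other five assertions. Rigidity cannot be detected at
a single point: the curvature tensor of the split Cayley plane is a limit of
Osserman algebraic curvature tensors with Jordan blocks (Lemma \ref{lem-null}).
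Nor is it determined by the signature and the multiplicities. For even $q\ge6$ the
complex space form of signature $(4,q)$ is flexible if its holomorphic sectional
curvature is negative and rigid if it is positive.

\subsection{Scalar invariants}
The \emph{scalar invariants} of a metric are the complete contractions of products
of the tensors $\nabla^jR$. In indefinite signature they do not in general
determine the metric. The next result needs no closeness assumption.

\begin{theorem}\label{thm-2}
Let $(M,g)$ be a connected Osserman manifold with $p,q\ge1$. Assume that it has
the dimension and the scalar invariants of a Cayley plane, or that $p\ne q$ and it
has the dimension and the scalar invariants of a quaternionic model. Then $(M,g)$
is locally isometric to a model.
\end{theorem}

We do not classify Osserman metrics which are neither close to a model nor share
its invariants.

In Section \ref{sect-2} we reduce rigidity to a problem about formal power series.
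We solve that problem for the quaternionic and Cayley models in Section
\ref{sect-3} and for the complex models in Section \ref{sect-4}. Section
\ref{sect-5} contains the examples which complete the proof of Theorem
\ref{thm-1}. Theorem \ref{thm-2} is proved in Section \ref{sect-6}.

\section{The linearized problem}\label{sect-2}

Fix a model with $\nu\ge1$ and a base point $o$. Let $V$ be the tangent space at
$o$, let $\mathcal A$ be the space of algebraic curvature tensors on $V$, let
$R_0$ be the curvature tensor of the model, and put
$\mathcal T:=\mathfrak{so}(V)\cdot R_0$. Distances refer to auxiliary Euclidean
norms.

Let $\mathcal O$ be the set of Osserman tensors in a small ball about $R_0$ whose
$\nu$ eigenvalues near $-4$ have sum $-4\nu$. It is semi-algebraic. Let
$\mathcal C$ be its tangent cone at $R_0$. For $N\in\mathcal A$ let $\JJ'_N(x)$
and $\JJ''_N(x)$ be the diagonal blocks of the Jacobi operator of $N$ relative to
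$E'(x)\oplus E''(x)$. Both vanish if $N\in\mathcal T$. First order perturbation
theory gives, for $N\in\mathcal C$ and $g_0(x,x)=1$:
\begin{equation}\label{eqn-cone}
\Tr\JJ'_N(x)=0,\text{ and the eigenvalues of }\JJ'_N(x)\text{ and }\JJ''_N(x)
\text{ do not depend on }x.
\end{equation}
In particular $N$ is Einstein.

Given a metric $g$ and an orthonormal frame at a point $P$, let
$r(y)\in\mathcal A$ be the curvature tensor at $\exp_P(y)$ in the radially
parallel frame. The Taylor coefficients of $r$ are the symmetrized covariant
derivatives of $R$. They and the Taylor coefficients of $g$ in normal coordinates
are universal polynomials in each other. For the model, $r\equiv R_0$.

Let $\mathcal H$ be the space of symmetric $2$-tensors whose components are formal
power series at $o$. For $h\in\mathcal H$, let $\dot r(h)$ and $T(h)$ be the
derivatives at $\varepsilon=0$ of $r$ and of $\nabla R$ for $g_0+\varepsilon h$.
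The choice of frame changes $\dot r(h)$ only by a constant in $\mathcal T$. The
class $N(h)$ of $\dot r(h)$ modulo $\mathcal T$ is a formal section of the
homogeneous bundle with fiber $\mathcal A/\mathcal T$, and
$$\sigma(h):=(N(h),T(h))$$
is an invariant differential operator. We have $\sigma(h)=0$ if and only if
$\dot r(h)$ is a constant in $\mathcal T$. By the previous paragraph this means
that $h$ is a Lie derivative of $g_0$. So if $\mathcal X$ denotes the formal vector
fields and $\mathfrak g$ the Killing fields, there is an exact sequence of
$\mathfrak g$-modules
\begin{equation}\label{eqn-exact}
0\to\mathfrak g\to\mathcal X\to\mathcal H\to\sigma(\mathcal H)\to0.
\end{equation}

\begin{lemma}\label{lem-limit}
If the model is not rigid, then there are a real closed field
$\mathbb F\supset\mathbb R$ and a formal tensor $h$ with coefficients in
$\mathbb F$ such that $\sigma(h)\ne0$, and such that $\Phi(\dot r(h))=0$ for every
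homogeneous polynomial $\Phi$ which vanishes on $\mathcal C$.
\end{lemma}

\begin{proof}
Let $g_i\to g_0$ be Osserman metrics on a closed ball $B$, none locally homothetic
to $g_0$. Rescale them so that their curvature tensors lie in $\mathcal O$,
relative to orthonormal frame fields converging to one in which $g_0$ has
curvature $R_0$. Let
$$\eta_i:=\max_B\{\operatorname{dist}(R,O(V)R_0)+|\nabla R|\}$$
for the metric $g_i$. Then $0<\eta_i\to0$. At a point $P_i$ where the maximum is
attained, change the frame slightly so that $|R-R_0|=O(\eta_i)$. Put
$\rho_i:=r-R_0$ for this frame.

The function $\rho_i$ is defined on a truncated cone of fixed shape with vertex
$0$. There it is $O(\eta_i)$ and is bounded in every $C^l$. The interpolation
inequality $|f|_{C^j}\le C|f|_{C^0}^{1-j/l}|f|_{C^l}^{j/l}$ shows that each Taylor
coefficient of $\rho_i$ at $0$ is $O(\eta_i^{1-\epsilon})$ for every $\epsilon>0$.
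The same therefore holds for the difference $h_i$ of $g_i$ and $g_0$, written in
normal coordinates at $P_i$ and at $o$.

Let $\Phi$ have degree $d$ and vanish on $\mathcal C$. The supremum of
$|\Phi(R-R_0)|$ over $R\in\mathcal O$ with $|R-R_0|\le t$ is a semi-algebraic
function of $t$ which is $o(t^d)$. Hence it is $O(t^{d+2\delta})$ for some
$\delta>0$. By interpolation, each Taylor coefficient of $\Phi(\rho_i/\eta_i)$ is
$O(\eta_i^\delta)$.

Let $\eta$ be the class of $(\eta_i)$ in a non-principal ultrapower of
$\mathbb R$. The elements bounded by $\eta^{-\epsilon}$ for every real
$\epsilon>0$ form a convex subring. Its maximal ideal consists of the elements
bounded by $\eta^\delta$ for some real $\delta>0$, and its residue field
$\mathbb F$ is real closed. Let $h$ be the class of $(h_i/\eta_i)$. Non-linear
terms disappear in $\mathbb F$, so $\dot r(h)$ is the class of $(\rho_i/\eta_i)$,
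and $\Phi(\dot r(h))=0$. By the choice of $P_i$, the $1$-jets of $\rho_i/\eta_i$
stay away from the constants in $\mathcal T$. Thus $\sigma(h)\ne0$.
\end{proof}

\section{Quaternionic space forms and Cayley planes}\label{sect-3}

For a Cayley plane, let $\mathcal N$ be the space of Einstein tensors $N$ with
$\Tr\JJ'_N(x)=0$ for all $x$; this says that $N$ is Ricci-flat on every line. For a
quaternionic model with structure $J_1,J_2,J_3$, let $\mathcal N$ be the space of
Einstein tensors with
$$N(x,J_ix,J_jx,x)=c_{ij}\,g_0(x,x)^2$$
for some constant trace-free matrix $(c_{ij})$.

In both cases $\mathcal T\subset\mathcal N$ and $\mathcal C\subset\mathcal N$.
Only the last inclusion in the quaternionic case needs comment. If
$N\in\mathcal C$, the real symmetric matrix $N(x,J_ix,J_jx,x)$ has constant
eigenvalues on the unit pseudo-sphere by (\ref{eqn-cone}), so it is bounded there.
Being polynomial, it is constant along the null straight lines in the
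pseudo-sphere. Their directions span each tangent space, so the matrix is constant.

\begin{lemma}\label{lem-linear}
If $\dot r(h)$ takes values in $\mathcal N$, then $\sigma(h)=0$.
\end{lemma}

Call such an $h$ a \emph{solution}, and let $\mathcal S$ be the
$\mathfrak g$-module of the $\sigma(h)$ with $h$ a solution. The lemma involves
only the complexified symmetric space. So we allow complex coefficients and work
with whichever real form is convenient.

\subsection{Proof of Lemma \ref{lem-linear} for quaternionic space forms}
We first show that $\dim\mathcal S<\infty$. Consider the second Bianchi identity,
with constant coefficients, for maps $V\to\mathcal N$. Let $N\in\mathcal N$ lie in
the kernel of its symbol at a complex covector $\xi\ne0$. Then
$$N(x,y,y,x)=Q(\xi(x)y-\xi(y)x)$$
for a quadratic form $Q$ on $\ker\xi$. As $n\ge8$, there is a non-null $x$ with
$\xi(x)=\xi(J_ix)=0$. Hence $c_{ii}=0$ for each $i$. Since $J_1$ and $J_2$
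anticommute, $\xi\circ J_i$ is not proportional to $\xi$ for some $i$. Taking
$x\in\ker\xi$ and $y=J_ix$ gives $Q=0$.

The symbol is thus injective for every complex $\xi\ne0$. By the Nullstellensatz,
there are no non-zero homogeneous polynomial solutions of large degree. Now put a
solution $h$ in normal coordinates by adding a Lie derivative. The flat linearized
curvature of its leading term is a non-zero homogeneous polynomial solution of the
system just considered. So a finite jet determines $h$, and
$\dim\mathcal S<\infty$.

The module $\mathcal X$ is coinduced from the module $V$ of the isotropy algebra
$\mathfrak k$. Both $\mathfrak k$ and $\mathfrak g$ are semisimple. The lemmas of
Shapiro and Whitehead give
$$\operatorname{Ext}^1_{\mathfrak g}(\mathcal S,\mathcal X)
=\operatorname{Ext}^1_{\mathfrak k}(\mathcal S,V)=0,\qquad
\operatorname{Ext}^2_{\mathfrak g}(\mathcal S,\mathfrak g)=0.$$
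By (\ref{eqn-exact}), $\mathcal S$ lifts to a finite dimensional
$\mathfrak g$-module of solutions. This module integrates to $Sp(m+1)$, where
$n=4m$. By Frobenius reciprocity its elements are the Taylor series of global
tensors on the compact space $\mathbb{HP}^m$, and these satisfy the linearized
Einstein equations. Koiso \cite{Ko} proved that every such tensor is the sum of a
Lie derivative of the metric and a constant multiple of the metric. The constant
vanishes because $\Tr(c_{ij})=0$. Thus $\mathcal S=0$.\qed

\subsection{Proof of Lemma \ref{lem-linear} for Cayley planes}
We use the Riemannian Cayley hyperbolic plane
$$g_0=dt^2+e^{2t}|dv|^2+e^{4t}\textstyle\sum_i\theta_i^2,\qquad
\theta_i=dz_i+\langle J_iv,dv\rangle,$$
where $v\in\mathbb R^8$, where $J_1,\dots,J_7$ are anticommuting orthogonal complex
structures, and where $o$ is the origin. Let $K=Spin(9)$ be the isotropy group, and
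let $\mathfrak n$ be the nilpotent Iwasawa subalgebra acting along the horospheres
$t=\text{const}$. The subgroup $Spin(7)\subset K$ normalizes $\mathfrak n$. We
denote its irreducible modules by their dimensions in bold type.

\smallskip\noindent\emph{Step 1. If $\mathcal S\ne0$, then $\mathcal S$ has a
non-zero $\mathfrak n$-invariant element.}
The formal sections of a homogeneous bundle with fiber $W$ form the full dual of
$U(\mathfrak g)\otimes_{U(\mathfrak k)}W^*$. The solutions form a closed subspace
of the linearly compact space $\mathcal H$, so their image $\mathcal S$ is closed.
Hence $\mathcal S$ is the full dual of a finitely generated
$(\mathfrak g,K)$-module $X$. If $X\ne0$, it has an irreducible quotient, which is
admissible. Casselman's theorem states that a non-zero, finitely generated,
admissible $(\mathfrak g,K)$-module $Y$ satisfies $Y\ne\mathfrak nY$; see
\cite[\S3.4 and \S3.8]{Wa} for both facts. So
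$\mathcal S^{\mathfrak n}=(X/\mathfrak nX)^*\ne0$.

\smallskip\noindent\emph{Step 2. A test on lines.}
For $\rho$ near $1$ let $L_\rho$ be the submanifold
$$z=0,\qquad e^{-2t}=s:=\rho^2-|v|^2.$$
It is the totally geodesic submanifold tangent to the line $\mathbb R^8$ at $v=0$,
and its metric is $\rho^2s^{-2}|dv|^2$. By the Gauss equation, the restriction of a
solution $h$ to $L_\rho$ satisfies the linearized Einstein equations of $L_\rho$.
Write this restriction as $\rho^2s^{-2}H$. The formula for the Ricci tensor under a
conformal change shows that
\begin{equation}\label{eqn-line}
-\tfrac12\Delta H+\operatorname{sym}\nabla\operatorname{div}H
-\tfrac12\nabla^2\Tr H+12s^{-1}(H+\Gamma)
\end{equation}
is a multiple of $|dv|^2$. Here the derivatives are Euclidean and
$\Gamma(u,u):=(\partial_uH)(u,v)-\frac12(\partial_vH)(u,u)$.

We apply this to $H=f(s)P$, where $P\ne0$ is of one of three types:
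$$\begin{array}{ll}
k=0:&P\text{ is constant and trace-free};\\[2pt]
k=1:&P(u,u)=\sum_i\langle J_iv,u\rangle\langle b_i,u\rangle
\text{ with }\sum_iJ_ib_i=0;\\[2pt]
k=2:&P(u,u)=W(u,v,v,u)\text{ for a Ricci-flat algebraic curvature tensor }W.
\end{array}$$
In each case $P$ is homogeneous of degree $k$ in $v$, harmonic, trace-free and
divergence-free, and the $1$-form $w:=P(v,\cdot)$ satisfies
$\operatorname{sym}\nabla w=(1-\frac k2)P$. With $\circ$ the symmetric product,
this gives
\begin{align*}
\Delta H&=\{4f''|v|^2-(16+4k)f'\}P,\\
\operatorname{sym}\nabla\operatorname{div}H&=4f''\,v\circ w-(2-k)f'P,\\
\Gamma&=-2f'\,v\circ w+(f'|v|^2-kf)P.
\end{align*}
So (\ref{eqn-line}) equals
$$2\{f''-6s^{-1}f'\}\,(2v\circ w-|v|^2P)+\{(6+3k)f'+12(1-k)s^{-1}f\}\,P.$$
As $\rho$ varies, $s$ and $v$ are independent variables. The two terms have
different degrees in $v$, so each is a multiple of $|dv|^2$. The second coefficient
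must therefore vanish, and $f$ is a multiple of $s^{-2}$, $1$ or $s$ for $k=0$, $1$
or $2$, respectively. For $k=0$ and $k=2$ the tensor $2v\circ w-|v|^2P$ is not a
multiple of $|dv|^2$, so we also have $sf''=6f'$. We conclude:
\begin{equation}\label{eqn-test}
f=0\text{ if }k=0\text{ or }k=2,\qquad f\text{ is constant if }k=1.
\end{equation}

\smallskip\noindent\emph{Step 3. An element of $\mathcal S^{\mathfrak n}$ comes
from an $\mathfrak n$-invariant tensor.}
Since $\mathfrak n$ acts freely, the formal Poincar\'e lemma gives
$H^1(\mathfrak n,\mathcal X)=0$. By (\ref{eqn-exact}) there is then a
$Spin(7)$-equivariant exact sequence
$$\mathcal H^{\mathfrak n}\to\sigma(\mathcal H)^{\mathfrak n}\to
H^2(\mathfrak n,\mathfrak g).$$
By Kostant's theorem \cite{Kos}, $H^2(\mathfrak n,\mathfrak g)$ is irreducible. For
the parabolic subalgebra is given by an end node of the diagram $F_4$, so its Hasse
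diagram has exactly one element of length two.

We have $\mathfrak{so}(8)=\mathbf7\oplus\mathbf{21}$, where the $J_i$ span
$\mathbf7$, and $\mathbf7\otimes\mathbf{21}$ contains $\mathbf{105}$. For
$A=(A_i)\in\mathbf{105}$, replace $J_i$ by $J_i+\varepsilon A_i$ in the formula for
$g_0$; such deformations of the nilpotent group go back to Heber \cite{He}. The
derivative of this family is
$$h_A=2e^{4t}\textstyle\sum_i\theta_i\circ\langle A_iv,dv\rangle.$$
The Killing fields in $\mathfrak n$ deform along with the metric, so $\sigma(h_A)$
is $\mathfrak n$-invariant.

On $L_\rho$ the tensor $h_A$ has the form of Step 2 with $k=2$, with $f$ a non-zero
constant, and with $P(u,u)=\sum_i\langle J_iv,u\rangle\langle A_iv,u\rangle$.
Indeed, $\Lambda^4\mathbb R^8$ and $S^2\mathbb R^8$ are too small to contain
$\mathbf{105}$, so $\sum_iJ_i\circ A_i$ is a non-zero Ricci-flat curvature tensor
if $A\ne0$. By (\ref{eqn-test}), $h_A$ is not a solution. In particular
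$\sigma(h_A)\ne0$.

The module $\mathbf{105}$ does not occur in
$S^2(\mathbf1\oplus\mathbf7\oplus\mathbf8)$, hence not in
$\mathcal H^{\mathfrak n}$. So the $\sigma(h_A)$ map onto
$H^2(\mathfrak n,\mathfrak g)$, and they form the $\mathbf{105}$-isotypic part of
$\sigma(\mathcal H)^{\mathfrak n}$. Since $\mathcal S$ is $Spin(7)$-invariant and
contains no non-zero $\sigma(h_A)$, we obtain
$\mathcal S^{\mathfrak n}\subset\sigma(\mathcal H^{\mathfrak n})$.

\smallskip\noindent\emph{Step 4. Invariant solutions are trivial.}
Let $h$ be an $\mathfrak n$-invariant solution. Adding the Lie derivative along an
invariant vector field removes the terms containing $dt$, so that
$$h=e^{2t}a(t)(dv,dv)+2e^{4t}\textstyle\sum_i\theta_i\circ\langle b_i(t),dv\rangle
+e^{4t}\sum_{i,j}c_{ij}(t)\theta_i\theta_j.$$
Here $a\in\mathbf{35}\oplus\mathbf1$, $b\in\mathbf{48}\oplus\mathbf8$ and
$c\in\mathbf{27}\oplus\mathbf1$. Each isotypic part of $h$ is a solution. By
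Schur's lemma we may take a non-scalar part to be a function of $t$ times a
constant tensor.

The parts $\mathbf{35}$, $\mathbf{48}$ and $\mathbf{27}$ restrict to $L_\rho$ as in
Step 2, with $k=0$, $1$ and $2$. So the first and the third vanish and the second
is constant. For the part $\mathbf8$, O'Neill's formulas show that the variation of
$\operatorname{Ric}(\partial_t,u)$ is a non-zero multiple of
$\sum_i\langle b_i',J_iu\rangle$. So this part is constant too. A constant $b$ is
removed by the substitution $z_i\mapsto z_i-\varepsilon\langle b_i,v\rangle$.

The scalar part is a variation through metrics
$dt^2+\phi^2|dv|^2+\psi^2\sum\theta_i^2$. Put $\alpha=\phi'/\phi$,
$\gamma=\psi'/\psi$ and $\kappa=\psi^2/\phi^4$; at $g_0$ these are $1$, $2$ and
$1$. For horizontal $u_j$ and vertical $y_j$ the sectional curvatures are
\begin{gather*}
\sec(\partial_t,y_1)=-\gamma'-\gamma^2,\qquad \sec(y_1,y_2)=-\gamma^2,\qquad
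\sec(u_1,u_2)=-\alpha^2-3\kappa,\\
\sec(\partial_t,u_1)=-\alpha'-\alpha^2,\qquad \sec(u_1,y_1)=\kappa-\alpha\gamma.
\end{gather*}
Denote variations by a dot. The condition on the line through $\partial_t$ gives
$\dot\gamma=0$, and the condition on the line $\mathbb R^8$ gives
$2\dot\alpha=-3\dot\kappa$. From $\kappa'=(2\gamma-4\alpha)\kappa$ we get
$\dot\kappa'=6\dot\kappa$. The Einstein condition equates the variations of the
last two curvatures, so $\dot\kappa=-\dot\alpha'=9\dot\kappa$. Thus
$\dot\alpha=\dot\gamma=\dot\kappa=0$, and the variation is a translation in $t$.

Hence $\mathcal S^{\mathfrak n}=0$, and $\mathcal S=0$ by Step 1.\qed

\subsection{Proof of Theorem \ref{thm-1} (7) and (8)}
The tensor $h$ of Lemma \ref{lem-limit} would be a solution, since
$\mathcal C\subset\mathcal N$. Applying a suitable $\mathbb R$-linear map
$\mathbb F\to\mathbb R$ to its coefficients gives a real solution with
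$\sigma(h)\ne0$. This contradicts Lemma \ref{lem-linear}.\qed

\section{Complex space forms}\label{sect-4}

In this section we prove Theorem \ref{thm-1} (6). Let $n=4$ first. For a tensor
near $R_0$ and for $x$ in an open set, $\JJ(x)$ has a simple real eigenvalue whose
orthogonal complement in $x^\perp$ is definite. So $\JJ(x)$ is diagonalizable. If
the tensor is Osserman, this persists for every non-null $x$ by analytic
continuation. An Osserman manifold of signature $(2,2)$ with diagonalizable Jacobi
operators is locally a real, complex or para-complex space form \cite{BBR}. Near
$g_0$ it is thus locally homothetic to $g_0$.

Let $n\ge6$, let $J$ be the complex structure, and let $\omega$ be the K\"ahler
form. We identify a curvature tensor $N$ with the quartic $N(x,y,y,x)$. Then
$\mathcal T$ consists of the quartics $\omega(x,y)\beta(x,y)$ with $\beta$ a
$2$-form of type $(2,0)+(0,2)$. By (\ref{eqn-cone}), each $N\in\mathcal C$ is
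Einstein and satisfies
\begin{equation}\label{eqn-quad}
N(x,Jx,Jx,x)=0,\qquad\Tr\{\JJ''_N(x)^2\}\text{ is constant on }g_0(x,x)=1.
\end{equation}
These are homogeneous polynomial conditions, invariant under the complexified
isotropy group.

\begin{lemma}\label{lem-index2}
If $\min(p,q)=2$, then a real tensor $N$ satisfying (\ref{eqn-quad}) lies in the
span of $|x\wedge y|^2$, $\omega(x,y)^2$ and $\mathcal T$.
\end{lemma}

\begin{proof}
Changing the sign of the metric, assume $p=2$. For timelike $x$ the space $E''(x)$
is positive definite. So (\ref{eqn-quad}) yields
$|N(x,y,y,x)|\le C|g_0(x,x)|g_0(y,y)$ for $y\in E''(x)$. Fix a spacelike $y$. The
quadratic form $x\mapsto N(x,y,y,x)$ on the indefinite space $\{y,Jy\}^\perp$
vanishes on the null cone, so it is a multiple of $g_0$. Hence, on the pairs with
$y\perp\{x,Jx\}$, the sectional curvature of $N$ is independent of $x$. By analytic
continuation and symmetry it is also independent of $y$, and it is constant as
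$n\ge6$.

After subtracting a multiple of $|x\wedge y|^2$, the quartic vanishes whenever
$\omega(x,y)=0$. It is then $\omega(x,y)\beta(x,y)$ for a $2$-form $\beta$. Since
$\beta(x,Jx)$ is a multiple of $g_0(x,x)$, the $(1,1)$-part of $\beta$ is a
multiple of $\omega$.
\end{proof}

Suppose that $\min(r,s)\le2$ and that the model is not rigid, and take $h$ from
Lemma \ref{lem-limit}. We write as if $\mathbb F=\mathbb R$; each step below is
algebraic and holds over any real closed field. Choose an invariant complement of
$\mathcal T$ in $\mathcal A$, and regard $N=N(h)$ as taking values in it. Let
$T=T(h)$. Linearizing the covariant derivative and the Ricci identity gives
\begin{equation}\label{eqn-ricci}
T_x-\nabla_xN\in\mathcal T,\qquad
\nabla_xT_y-\nabla_yT_x=N(x,y)\cdot R_0+R_0(x,y)\cdot N.
\end{equation}
Write $V\otimes\mathbb C=V^+\oplus V^-$. The letters $a,b,c,d$ denote vectors of
$V^+$, and barred letters denote vectors of $V^-$. Let $N^j$ be the part of $N$
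with exactly $j$ arguments in $V^+$. Elements of $\mathcal T$ only have parts with
$j=1$ and $j=3$.

\subsection{The linear conditions}
Put $\chi(a,b,\bar c,\bar d):=N(a,b,\bar c,\bar d)$. The first equation in
(\ref{eqn-quad}) and the first Bianchi identity give
$N(a,\bar c,b,\bar d)=\frac12\chi(a,b,\bar c,\bar d)$. By the linearized Einstein
equation, the trace of $\chi$ is a constant multiple of $g_0$. The second Bianchi
identity shows that the cyclic sum of $\nabla_a\chi(b,c,\cdot,\cdot)$ vanishes.
Thus $\nabla_a\chi$ is trace-free in all pairs of arguments, including $a$. The
second Bianchi identity also gives
$$T_{\bar e}(a,b,c,\bar d)=\tfrac12\nabla_c\chi(a,b,\bar e,\bar d).$$
So $T_{\bar e}^3$ is totally trace-free. As $R_0(\bar e,\bar f)=0$, Equation
(\ref{eqn-ricci}) shows that $(N(\bar e,\bar f)\cdot R_0)^3$ is totally trace-free.
This tensor is a non-zero multiple of the product of $\omega$ with the $2$-form
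$\chi(\cdot,\cdot,\bar e,\bar f)$, so it is pure trace. Hence $\chi=0$. We conclude
that
$$N^2=0,\qquad T^3_{\bar e}=0,\qquad\nabla_{\bar e}N^3=0.$$
By (\ref{eqn-ricci}), $\nabla_{\bar e}T^3_a$ is now a linear expression in $N^3$.
By the second Bianchi identity, $\nabla_{\bar e}N^4$ is a linear expression in the
$T^3_a$. Consequently $N^+:=N^3+N^4$ is annihilated by any three derivatives in the
directions $V^-$. Moreover $N=N^++\overline{N^+}$.

\subsection{Transfer to an orbit of index two}
Let $\mathbb P=\mathbb{CP}^{r+s-1}$. The complexification of the model is the set
of non-incident pairs $(z,w)\in\mathbb P\times\mathbb P^*$, with $V^+$ tangent to
the first factor. The Hermitian form defines a conjugation $z\mapsto\bar z$ from
$\mathbb P$ to $\mathbb P^*$, and the points $(z,\bar z)$ make up the two open
orbits of $SU(r,s)$. Since $\min(r,s)\le2$ and the model is indefinite, \emph{one
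of these two orbits has $\min(p,q)=2$}. Call it $D$.

For fixed $z$ the points $(z,w)$ form a flat, totally geodesic affine space. Its
translations, and parallel transport along it, are given by the unipotent radical
of the stabilizer of $z$. Let $\mathcal V_z$ be the space of tensor fields of the
type of $N^+$ along this affine space which are polynomial of degree at most $2$.
These spaces form a homogeneous algebraic vector bundle $\mathcal V$ over
$\mathbb P$. We have shown that
$$N(z,w)=\Omega(z)(w)+\bar\Omega(w)(z),$$
where $\Omega$ is a formal section of $\mathcal V$ depending on $z$ alone and
$\bar\Omega$ is its conjugate.

Let $Z$ be the Zariski closure of $\Omega$ in the total space of $\mathcal V$. It
is irreducible and dominates $\mathbb P$. Since $z$ and $w$ are independent
variables, the Zariski closure of $(\Omega(z),\bar\Omega(w))$ is $Z\times\bar Z$.
The conditions (\ref{eqn-quad}) are algebraic. Hence they hold for
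$\zeta(w)+\bar\zeta'(z)$ whenever $\zeta\in Z$ lies over $z$, $\bar\zeta'\in\bar Z$
lies over $w$, and $(z,w)$ is non-incident.

Suppose $N^+\ne0$. The pairs $(z,w)$ for which some $\zeta\in Z$ over $z$ has
$\zeta(w)\ne0$ then form a dense constructible set. This set meets the Zariski
dense set $D$, say at $(z,\bar z)$. There $\zeta(\bar z)+\bar\zeta(z)$ is a
non-zero real tensor which satisfies (\ref{eqn-quad}), lies in the chosen
complement of $\mathcal T$, and has no part with $j=2$. This contradicts Lemma
\ref{lem-index2}, because $|x\wedge y|^2$ and $\omega(x,y)^2$ only have parts with
$j=2$. Thus $N=0$.

\subsection{End of the proof}
What remains is the linear form of an argument of Tricerri and Vanhecke \cite{TV}.
We have $T_u(x,y,y,x)=\omega(x,y)\beta_u(x,y)$ with $\beta_u$ of type
$(2,0)+(0,2)$. The second Bianchi identity reads
$$2\omega(x,y)\beta_u(x,y)=\omega(u,y)\beta_x(x,y)+\omega(x,u)\beta_y(x,y)
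+\omega(x,y)\{\beta_x(u,y)+\beta_y(x,u)\}.$$
It gives $\beta_x(x,y)=0$ when $\omega(x,y)=0$. Also $\beta_x(x,Jx)=0$. So $\beta$
is alternating, and the identity becomes $4\omega(x,y)\beta_u(x,y)=0$. Hence $T=0$
and $\sigma(h)=0$, contrary to the choice of $h$.\qed

\section{Examples}\label{sect-5}

We now prove Assertions (1)--(4) of Theorem \ref{thm-1}.

\begin{lemma}\label{lem-null}
Let $R_0$ be the curvature tensor of a model. Let $F$ be a totally null $2$-plane,
contained in a line if $\nu\ge1$. Let $A$ be the exterior product of the covectors
dual to a basis of $F$. For $c\ne0$, the tensor with quartic
$R_0(x,y,y,x)+cA(x,y)^2$ is Osserman with the eigenvalues of $R_0$, and its generic
Jacobi operator is not diagonalizable.
\end{lemma}

\begin{proof}
The Jacobi operator is $\JJ_0(x)+c\,f\otimes f$, where $f\in F\cap x^\perp$ is dual
to $A(x,\cdot)$. Since the norm of a composition algebra is multiplicative,
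orthogonal projection from one line to another multiplies the metric by a constant.
So the components of $f$ in $E'(x)$ and $E''(x)$ are both null. Therefore
$g_0((t-\JJ_0(x))^{-1}f,f)=0$, and the characteristic polynomial is unchanged. For
generic $x$ the component of $f$ in $E''(x)$ is non-zero, and the eigenspace for
$-1$ shrinks to $E''(x)\cap f^\perp$.
\end{proof}

\subsection{Real space forms}
We use a neutral analogue of the waves of Siklos \cite{Si}. Put
$\tau=(u_1+v_1)/\sqrt2$ and
$$\hat g=2\,du_1dv_1+2\,du_2dv_2+\varepsilon(v_1u_1^2+\tfrac13u_1^3)\,du_2^2,
\qquad g_\varepsilon=\tau^{-2}\hat g.$$
With $\wedge$ the Kulkarni--Nomizu product, we have
$$\hat R=-\varepsilon(u_1+v_1)\,du_1^2\wedge du_2^2
-\varepsilon u_1\,\hat g\wedge du_2^2,\qquad
\hat\nabla^2\tau=\varepsilon u_1\tau\,du_2^2,\qquad\hat g(d\tau,d\tau)=1.$$
The conformal change adds
$\hat g\wedge(\tau^{-1}\hat\nabla^2\tau-\frac12\tau^{-2}\hat g)$ to $\hat R$, which
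cancels the second term. So for $\varepsilon\ne0$ the curvature of $g_\varepsilon$
has the form of Lemma \ref{lem-null} with $\nu=0$ and $A=du_1\wedge du_2$. This
form is preserved on passing to $dt^2+\cosh^2t\,g_\varepsilon$ or to
$-dt^2+\cos^2t\,g_\varepsilon$. By iteration we reach every signature with
$p,q\ge2$.

\subsection{Horospherical metrics}
Let $(Y,g_Y)$ carry skew-adjoint endomorphisms $J_1,\dots,J_\nu$, with
$J_i^2=-\epsilon_i=\pm1$, which form an almost complex or an almost
para-quaternionic structure. Assume that the forms $\omega_i=g_Y(J_i\cdot,\cdot)$
are closed. Choose $\theta_i\in dz_i+\Omega^1(Y)$ with $d\theta_i=2\omega_i$, and
put
$$g=dt^2+e^{2t}g_Y+e^{4t}\textstyle\sum_i\epsilon_i\theta_i^2.$$
Metrics of this kind over hyper-K\"ahler manifolds are well known; see \cite{Fo}.
If $Y$ is flat and the $J_i$ are parallel, then $g$ is the corresponding model in
horospherical coordinates. The formulas of O'Neill, Gauss and Codazzi express the
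curvature of $g$ as an algebraic expression in $(g_Y,\omega_i)$, plus terms linear
in $R^Y$ and $\nabla^Y\omega_i$. The algebraic expression is the same as in the
flat case, so
\begin{equation}\label{eqn-horo}
R=R_0+e^{2t}R^Y+\Theta.
\end{equation}
Here $R_0$ is pointwise isomorphic to the model tensor. Up to the curvature
symmetries, the only components of $\Theta$ are
$\Theta(x,y,u,\partial_{z_i})=\pm e^{4t}(\nabla^Y_u\omega_i)(x,y)$ for horizontal
$x,y,u$.

\subsection{Para-quaternionic space forms}
Let $\varphi=\varphi(x_1,x_2)$ be any real analytic function with
$\partial_{x_2}^2\varphi\ne0$. The metric
$$2\,dx_1dy_1+2\,dx_2dy_2+\varepsilon\varphi\,dx_1^2$$
has curvature $-\frac12\varepsilon\,\partial_{x_2}^2\varphi\;A\otimes A$ with
$A=dx_1\wedge dx_2$. Its holonomy lies in one factor of
$\mathfrak{so}(2,2)=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. The other factor
provides a parallel para-quaternionic structure, which depends smoothly on
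$\varepsilon$.

Let $Y$ be the product of this manifold with a flat para-quaternionic vector space,
possibly zero. Then $\Theta=0$, and the horizontal lift of the first factor is a
line containing the null plane of $A$. Lemma \ref{lem-null} applies to
(\ref{eqn-horo}). This proves Assertion (4) in every dimension $4m\ge8$.

\subsection{Complex space forms}
Let $Y$ be a Hermitian vector space of complex signature $(r-1,s-1)$, with
$r,s\ge3$, flat metric $g^0_Y$, complex structure $J^0$ and K\"ahler form $\omega$.
Choose complex linear coordinates $\zeta_1,\zeta_2$ such that the vectors dual to
the real and imaginary parts of $d\zeta_1,d\zeta_2$ span a totally null space $F$.
Keep $\omega$ fixed and put
$$g_Y=g_Y^0+\varepsilon\operatorname{Re}(\zeta_2^2\,d\zeta_1^2)
=g_Y^0((1+\varepsilon H)\,\cdot,\cdot).$$
Then $H^2=0$ and $HJ^0=-J^0H$. So $J=(1-\varepsilon H)J^0$ is an almost Hermitian
structure with form $\omega$, and $d\zeta_j\circ J=\sqrt{-1}\,d\zeta_j$. Identify
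vectors with covectors. The Christoffel symbols and $\nabla^Y\omega$ lie in
$\otimes^3F$, and
$$R^Y(x,y,y,x)=-\varepsilon\operatorname{Re}\{(d\zeta_1\wedge d\zeta_2)(x,y)^2\}.$$

Let $g(x,x)=1$ and let $e$ be a unit vector spanning $E'(x)$ for $R_0$. Its
horizontal part is, up to sign, the image under $J$ of the horizontal part of $x$.
On $x^\perp$ we have $\JJ(x)=-1-3\,e\otimes e+S$, where $S$ is the Jacobi operator
of $R-R_0$. Each term of $R-R_0$ has three factors in $F$ and one in $F^\perp$.
Hence $SF=0$ and $SF^\perp\subset F$, and $S$ takes values in $F^\perp$. So
$S^3=0$.

In any almost Hermitian manifold $(\nabla_u\omega)(y,Jy)=0$. Together with
$(d\zeta_1\wedge d\zeta_2)(y,Jy)=0$, this gives $g(Se,e)=0$ and $Se\perp F^\perp$.
Thus $Se\in F$ and $g(S^ke,e)=0$ for all $k\ge1$. It follows that $\JJ(x)$ has the
same characteristic polynomial as $-1-3\,e\otimes e$, so $g$ is Osserman.

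Where $\zeta_2=0$ we have $\Theta=0$ and $Se=0$, while $S\ne0$ for generic $x$ if
$\varepsilon\ne0$. There $\JJ(x)$ is not diagonalizable. For $\varepsilon=0$ the
metric is the model of $SU(r,s)$ with signature $(2r-2,2s)$. Exchanging $r$ and $s$
gives the other orbit. This proves Assertion (2).

\subsection{Para-complex space forms}
If $D$ is a torsion-free connection on $\mathbb R^m$ with nilpotent Jacobi
operators, then the metric
$$2\,dx^idy_i+(y_iy_j-2y_k\Gamma_{ij}{}^k)\,dx^idx^j$$
is Osserman with the eigenvalues of the para-complex space form, and it is that
space form if $D$ is flat \cite[Theorems 1.1 and 1.2]{CGGV}. For $m\ge2$ take
$\Gamma_{11}{}^1=-\varepsilon x^2$ and $\Gamma_{22}{}^2=\varepsilon x^1$ as the
only non-zero symbols. On the $(x^1,x^2)$-plane the curvature is
$\varepsilon\,dx^1\wedge dx^2\otimes\operatorname{Id}$, so the Jacobi operators are
nilpotent.

The $\partial_{y_i}$ span a parallel null distribution, and geodesics project to
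unparametrized geodesics of $D$. If the metric were locally a model, it would be
the para-complex one with one of its two parallel distributions. Then $D$ would be
projectively flat, as would its restriction to the $(x^1,x^2)$-plane. The Ricci
tensor of that restriction is an area form if $\varepsilon\ne0$. Projective
flatness would make it a Codazzi tensor, hence parallel. But a connection with a
parallel area form has symmetric Ricci tensor. This contradiction proves Assertion
(3) and completes the proof of Theorem \ref{thm-1}.\qed

\section{Scalar invariants}\label{sect-6}

Fix a quaternionic model or a Cayley plane. For a metric with a chosen frame at a
point, let $r_j$ be the $j$-jet of $r$ at $0$. Let $d_j$ be the distance from $r_j$
to the $O(V)$-orbit of the constant jet $R_0$.

\begin{lemma}\label{lem-square}
There is an integer $k\ge1$, depending only on the complexification of the model,
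with the following property. For each $j\ge1$ there is a constant $C_j$ such that
$$d_j\le C_j\,d_{j+k}^{\,2}$$
for every Osserman metric with the eigenvalues of the model and every frame in
which $r_{j+k}$ is sufficiently close to $R_0$.
\end{lemma}

\begin{proof}
Let $\pi:\mathcal A\to\mathcal A/\mathcal N$ be the projection. By Lemma
\ref{lem-linear}, the components of $\sigma(h)$ at $o$ vanish whenever all Taylor
coefficients of $\pi\dot r(h)$ vanish. All of these are linear functions of finite
jets of $h$, so the former are linear combinations of finitely many of the latter.
By invariance, $\sigma(h)$ is obtained from $\pi N(h)$ by a differential operator of
some order $k$. Hence the $j$-jet of $\dot r(h)$, modulo constants in $\mathcal T$,
is a linear function of the $(j+k)$-jet of $\pi\dot r(h)$.

Consider the Osserman tensors near $R_0$ with the eigenvalues of $R_0$. They
satisfy finitely many analytic equations whose linearizations at $R_0$ imply
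$N\in\mathcal N$. To see this, let $\Pi(x)$ be the spectral projection for the
eigenvalues near $-4$. Use the Einstein equations together with
$\Tr\{(\JJ(x)+4)\Pi(x)\}=0$ for finitely many unit vectors $x$. In the quaternionic
case use instead $(\JJ(x)+4)\Pi(x)=0$, which holds because the range of $\Pi(x)$ is
definite.

Change the frame slightly so that $|r_{j+k}-R_0|=O(d)$, where $d:=d_{j+k}$.
Substituting $r$ in these equations gives $\pi(r_{j+k}-R_0)=O(d^2)$. Let $h$ be the
difference of the metric and $g_0$ in normal coordinates. Up to order $j+k$ we have
$r-R_0=\dot r(h)+O(d^2)$. By the first paragraph, $r_j-R_0$ is within $O(d^2)$ of a
constant in $\mathcal T$, which is the tangent space of the orbit.
\end{proof}

\medbreak\noindent{\it Proof of Theorem \ref{thm-2}}.
We degenerate the curvature along a one-parameter subgroup, a method used for
scalar invariants in \cite{Hv}. Fix a point of $M$ and a frame there, and let
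$l=1+ik$ with $i$ large.

By \cite{Bi,RS} there is a one-parameter subgroup $a(t)$ of $O(p,q)$, diagonal in a
Witt basis with entries $t^{\pm w_\alpha}$ and $1$, such that $a(t)r_l$ converges as
$t\to0$ to a point with closed orbit. Moreover, a real orbit is closed if and only
if its complexification is closed. In particular the complex orbit of the jet of the
given model is closed, since up to scale it contains the jet of a Riemannian space.
Closed complex orbits are separated by invariant polynomials, and these are scalar
invariants. So the limit is a constant jet $R_0$ which is the curvature tensor of a
model with the same complexification. This model is a Cayley plane in the first
case. It is quaternionic in the second, because para-quaternionic models have $p=q$.
By continuity $g$ has the eigenvalues of $R_0$.

The weights occurring in $r_l$ are linear forms in $(w_\alpha)$ with integer
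coefficients of size at most $l+4$. Each is zero or positive on $(w_\alpha)$. By
Cramer's rule, we may replace $(w_\alpha)$ by a vector of size $w\le Cl^n$ on which
the same forms are zero or at least $1$, respectively; here $C$ depends only on
$n$. The limit is unchanged, and $d_l=O(t)$ for $a(t)r_l$.

Applying Lemma \ref{lem-square} $i$ times gives $d_1=O(t^{2^i})$ for $a(t)r_1$. On
$1$-jets, $a(t)^{-1}$ has norm $O(t^{-5w})$. So the distance from $r_1$ itself to
the orbit of $R_0$ is $O(t^{2^i-5w})$. For large $i$ we have $2^i>5w$, and this
distance is zero. Thus $R$ is the curvature tensor of a model and $\nabla R=0$ at
the chosen point. As the point was arbitrary, $(M,g)$ is locally isometric to a
model.\qed

\end{document}
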